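# Definable and finitely satisfiable measures in simple theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant and Gannon asked whether a simple or NTP₂ theory can have a global Keisler measure, or a global type, that is definable and finitely satisfiable (dfs) but not finitely approximated, or finitely approximated but not generically stable. We show that both occur for complete 1-types in ω-categorical supersimple theories of SU-rank 1. We also construct a supersimple tournament of SU-rank 1 with a dfs measure that does not commute with itself. In the other direction, every dfs measure in a disintegrated ω-categorical theory of SU-rank 1 is generically stable.

## 1. Introduction

For global Keisler measures there are implications

$$\text{frequency interpretation (fim)}\ \Rightarrow\ \text{finitely approximated (fam)}\ \Rightarrow\ \text{dfs}.$$

The three notions coincide in NIP theories [HPS]. In any theory, a type is fim exactly when it is generically stable [CG, Proposition 3.2]. The corresponding characterizations for measures were recently established in [CGH2].

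### Previous results

Conant and Gannon found a fam type that is not fim in the generic $K_s$-free graph, which has TP₂ [CG, Theorem 5.8]. In simple theories they obtained a local separation: a $\varphi$-type in the generic $K^r_s$-free hypergraph that is dfs but not fam [CG, Theorem 5.13]. That $\varphi$-type does not extend to any global dfs measure. They asked:

> **[CG, Question 5.16].** Is there a simple, or even NTP₂, theory with a global measure that is dfs but not fam, or fam but not fim? Is there such a type?

Conant, Gannon and Hanson [CGH1] constructed the first complete type that is dfs but not fam, and a further type that is fam but not fim. Their theories are not simple. They also showed that the NSOP₁ example quoted in [CG, Section 5.1] is incorrect.

The same paper proves that fam measures commute with all definable measures, and gives a dfs type and a definable measure that do not commute. It leaves open whether any two dfs measures commute. To my knowledge, this problem and Question 5.16 have both remained open.

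### New results

**Theorem A.** *There are ω-categorical supersimple theories $T_{\rm alt}$ and $T_{\rm lf}$ of SU-rank 1, each with quantifier elimination in a finite language, such that:*

1. *$T_{\rm alt}$ has a complete global 1-type that is dfs but not fam;*
2. *$T_{\rm lf}$ has a complete global 1-type that is fam but not fim.*

This answers every part of Question 5.16 positively.

**Theorem B.** *There are a tournament and a graph whose theories are pseudofinite, supersimple of SU-rank 1, and satisfy $\operatorname{acl}(A)=A\cup\operatorname{acl}(\emptyset)$, such that:*

1. *the theory of the tournament, with arrow relation $R$, has a dfs measure $\mu$ in one variable satisfying*
$$(\mu_x\otimes\mu_y)(R(x,y))=1,\qquad(\mu_y\otimes\mu_x)(R(x,y))=0;$$
2. *the theory of the graph has both a complete 1-type that is dfs but not fam and one that is fam but not fim.*

Thus a dfs measure need not commute even with itself.

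Call a theory *disintegrated* if $\operatorname{acl}(A)=\bigcup_{a\in A}\operatorname{acl}(a)$ for all nonempty $A$. The next theorem shows that the tameness properties in Theorems A and B cannot be combined.

**Theorem C.** *Let $T$ be ω-categorical, supersimple of SU-rank 1, and disintegrated. Then every dfs measure is a countable convex combination of generically stable types, and is fim. This fails in SU-rank 2, even for a homogeneous structure in a finite relational language with $\operatorname{acl}(A)=A$.*

Section 6 adds a short argument that answers [CG, Question 3.12].

Two ideas are taken from [CG]: finite approximation can be derived from a density theorem for a forbidden configuration, and it can be refuted by choosing a parameter at random. The theory $T_{\rm alt}$ is the classical theory of symplectic spaces (see [CH]). The theory $T_{\rm lf}$ is a constrained version of the generic predicate construction [CP].

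## 2. Preliminaries

Theories are one-sorted, $\mathcal U$ is a monster model, and $M$ is a small elementary submodel. A *measure* is a Keisler measure over $\mathcal U$ in a finite tuple of variables. Types are regarded as $\{0,1\}$-valued measures. We write $\operatorname{Av}(\bar a)$ for the average of the Dirac measures at the entries of a finite sequence or set $\bar a$, and $[n]=\{1,\dots,n\}$.

A measure $\mu(x)$ is:

- *definable over $M$* if, for every $\varphi(x,y)$, the value $\mu(\varphi(x,b))$ is a continuous function of $\operatorname{tp}(b/M)$;
- *finitely satisfiable in $M$* if every formula of positive measure has a solution in $M$;
- *dfs* if both conditions hold for some $M$;
- *fam* if there is $M$ such that, for all $\varphi(x,y)$ and $\varepsilon>0$, some finite sequence $\bar a$ from $M$ satisfies
$$\Delta^\varphi_\mu(\bar a):=\sup_b\big|\operatorname{Av}(\bar a)(\varphi(x,b))-\mu(\varphi(x,b))\big|<\varepsilon.$$

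For definable $\mu$, the Morley product is
$$(\mu_x\otimes\nu_y)(\varphi(x,y))=\int\mu(\varphi(x,b))\,d\nu(b).$$
The integral is over $S_y(M)$, where $\mu$ and $\varphi$ are defined over $M$. We write $\mu^{(n)}$ for the $n$-th Morley power.

A definable measure is *fim* if, for every $\varphi$, the function $\Delta^\varphi_\mu(x_1,\dots,x_n)$ tends to $0$ in probability with respect to $\mu^{(n)}$. This function is continuous on types over $M$, so the definition is equivalent to [CG, Definition 2.7].

An $M$-invariant type $p$ is *generically stable over $M$* if $\operatorname{tp}(a_i/\mathcal U)\to p$ for every Morley sequence $(a_i)_{i<\omega}$ in $p$ over $M$. By [CG, Proposition 3.2] and its proof, this is equivalent to being fim over $M$. Moreover, for each $\varphi$ there is then a uniform finite bound on the number of $a_i$ that disagree with $p$ on an instance of $\varphi$.

These properties pass to larger base models. Hence being dfs, fam or fim is unaffected by naming or forgetting a small set of constants.

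**Lemma 2.1.** *Let $T$ be complete with infinite models. Suppose that $\{\varphi(x,b_i):i<\omega\}$ is consistent whenever $x$ is a single variable, $(b_i)$ is indiscernible, and $\varphi(x,b_0)$ has infinitely many solutions. Then $T$ and all its reducts are supersimple of SU-rank 1.*

*Proof.* By hypothesis, a formula in one variable that divides over some set is algebraic. The same therefore holds for forking. So every 1-type does not fork over some finite subset of its domain, and has SU-rank at most 1. It is standard that supersimplicity can be checked on 1-types (see [W]). The hypothesis passes to reducts by Ramsey's theorem and compactness. ∎

## 3. The ω-categorical examples

Fix a finite field $F$ with $|F|\ge4$. A *line* in an $F$-vector space is a set $\{u+tv:t\in F\}$ with $v\ne0$. A set is *line-free* if it contains no line. We use two elementary facts: a subspace containing two points of a line contains the line, and any three points of a line are linearly dependent.

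Consider two classes of finite structures expanding $F$-vector spaces.

- $\mathcal K_{\rm alt}$ consists of spaces with an alternating bilinear form, possibly degenerate. The form is given by relations $\langle x,y\rangle=\lambda$ for $\lambda\in F$.
- $\mathcal K_{\rm lf}$ consists of spaces with a line-free unary predicate $P$ such that $0\notin P$.

Both classes are closed under substructures. To amalgamate $B$ and $C$ over $A$, use the vector space $B\oplus_A C$. For $\mathcal K_{\rm alt}$, choose complements of $A$ in $B$ and $C$ and make them orthogonal. For $\mathcal K_{\rm lf}$, put $P=P^B\cup P^C$. A line in this set would have two points in one factor, and hence would lie in that factor, which is impossible. Amalgamating over $\{0\}$ gives joint embedding.

The classes are uniformly locally finite, so the theories $T_{\rm alt}$ and $T_{\rm lf}$ of their Fraïssé limits are ω-categorical and eliminate quantifiers [H, Theorem 7.4.1]. If $S$ is a finite subspace of $\mathcal U$, every extension of $S$ in the relevant class embeds in $\mathcal U$ over $S$.

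**Proposition 3.1.** *Both theories are supersimple of SU-rank 1.*

*Proof.* We apply Lemma 2.1. Let $(b_i)$ be an indiscernible sequence of finite tuples, and put $B_i=\operatorname{span}(b_i)$. Define
$$D=\{t(b_0):t\text{ is a linear term with }t(b_0)=t(b_1)\}.$$
The isomorphisms $B_0\to B_i$ given by $b_0\mapsto b_i$ fix $D$ pointwise.

The subspaces $B_i/D$ are linearly independent. To see this, suppose $\sum_{i\le n}t_i(b_i)=0$. By indiscernibility, $\sum_{i\le n}t_i(b_{2i})=0$, and this remains true when a single $b_{2j}$ is replaced by $b_{2j+1}$. Subtracting gives $t_j(b_{2j})=t_j(b_{2j+1})$, so $t_j(b_j)\in D$.

Suppose $\varphi(x,b_0)$ has infinitely many solutions, and choose a solution $c\notin B_0$. Fix $n$. With $e$ a new vector, put
$$S=B_0+\dots+B_n,\qquad W=S\oplus Fe,\qquad C_i=B_i\oplus Fe.$$
Give $C_i$ the structure transported from $\operatorname{span}(b_0,c)$ by $b_0c\mapsto b_ie$. The structures on $S,C_0,\dots,C_n$ agree on the intersections $S\cap C_i=B_i$ and $C_i\cap C_j=D\oplus Fe$ for $i\ne j$.

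It suffices to extend these structures to a structure on $W$ in the relevant class. Indeed, after embedding $W$ in $\mathcal U$ over $S$, the image of $e$ satisfies $\bigwedge_{i\le n}\varphi(x,b_i)$ by quantifier elimination.

For $\mathcal K_{\rm alt}$, the functionals $\langle e,\cdot\rangle$ on the $B_i$ agree on $D$. By independence they extend to a functional on $S$, which determines the required form on $W$.

For $\mathcal K_{\rm lf}$, put $P^W=P^S\cup\bigcup_iP^{C_i}$, and suppose it contains a line $\ell$. None of $S,C_0,\dots,C_n$ contains two points of $\ell$, because its predicate is line-free. Since $|\ell|\ge4$, there are three distinct points of $\ell$ outside $S$, say $u\in C_i$, $v\in C_j$ and $w\in C_k$. The indices $i,j,k$ are distinct. None of these points lies in $D\oplus Fe$, since otherwise two of them would lie in a common $C_h$. Their images in
$$W/(D\oplus Fe)\cong\bigoplus_{h\le n}B_h/D$$
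are therefore linearly independent. This is impossible for three points of a line. ∎

### Proof of Theorem A(1)

In $T_{\rm alt}$, let
$$p(x)=\{x\ne b,\ \langle x,b\rangle=0:\ b\in\mathcal U\}.$$
For any model $M$ and any $b_1,\dots,b_n\in\mathcal U$, the vectors of $M$ orthogonal to all the $b_i$ form a subspace of finite codimension. This subspace is infinite, so $p$ is finitely satisfiable in $M$.

Modulo $p$ we have $\langle\lambda x+b,\lambda'x+b'\rangle=\langle b,b'\rangle$, and every linear equation with a nonzero coefficient of $x$ is false. By quantifier elimination, $p$ determines a complete $\emptyset$-definable type. So $p$ is dfs.

No instance of
$$\psi(x,y):\quad x=0\ \vee\ \langle x,y\rangle\ne0$$
belongs to $p$. Let $a_1,\dots,a_n\in\mathcal U$. Every linear functional on their span has the form $\langle\cdot,b\rangle$ for some $b\in\mathcal U$. A uniformly random functional is nonzero at a given nonzero vector with probability $1-1/|F|$. Hence some $b$ satisfies
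$$\operatorname{Av}(\bar a)(\psi(x,b))\ge1-1/|F|.$$
Thus $p$ is not fam. ∎

### Proof of Theorem A(2)

The density Hales–Jewett theorem [FK] states that, for each $\delta>0$ and all sufficiently large $n$, every subset of $F^n$ of density at least $\delta$ contains a combinatorial line. A combinatorial line is a line in our sense, with direction in $\{0,1\}^n$. So the maximum density $\delta_n$ of a line-free subset of $F^n$ tends to $0$.

In $T_{\rm lf}$, let
$$q(x)=\{x\ne b,\ \neg P(\lambda x+b):\ b\in\mathcal U,\ \lambda\in F^\times\}.$$
Fix a model $M$ and, for each $n$, a subspace $V_n\subseteq M$ of dimension $n$. Each of the sets $\{b\}$ and $\{x:P(\lambda x+b)\}$, for $\lambda\ne0$, is line-free. It therefore has density at most $\delta_n$ in $V_n$. In particular, $q$ is consistent.

Let $\varphi(x,y)$ be quantifier-free with $m$ atomic subformulas. After collecting terms, each of these either does not involve $x$, or has only instances defining sets of the two kinds just described. Let $\varphi^*(y)$ be obtained by replacing the latter subformulas by "false". Then $q$ implies $\varphi(x,b)\leftrightarrow\varphi^*(b)$, so $q$ determines a complete $\emptyset$-definable type. For each $b$, this equivalence fails on at most a fraction $m\delta_n$ of $V_n$. Thus
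$$\Delta^\varphi_q(V_n)\le m\delta_n\longrightarrow0,$$
and $q$ is fam.

Now let $(a_i)_{i<\omega}$ be a Morley sequence in $q$ over any model. The $a_i$ are linearly independent. Fix $n$, let $S=\operatorname{span}(a_0,\dots,a_n)$, and define on $W=S\oplus Fe$ the predicate
$$P^W=P^S\cup\{a_0+e,\dots,a_n+e\}.$$
A line in $P^W$ would have at most one point in $S$. It would then contain three of the linearly independent vectors $a_i+e$, which is impossible. So $W$ belongs to $\mathcal K_{\rm lf}$ and embeds in $\mathcal U$ over $S$.

By compactness, some $b\in\mathcal U$ satisfies $P(a_i+b)$ for all $i$. Since $\neg P(x+b)\in q$, the type $q$ is not generically stable, and hence not fim. ∎

A definable group is *fsg* if it has a global type all of whose translates are finitely satisfiable in one small model.

**Corollary 3.2.** *The additive group in $T_{\rm lf}$ is fsg but has no translation-invariant fim measure.*

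*Proof.* The type $q$ is translation-invariant and finitely satisfiable in $M$, so the group is fsg. Let $\nu$ be a translation-invariant measure and $X\notin q$ a definable set. Given $\varepsilon>0$, for large $n$ we have $|\{a\in V_n:a+b\in X\}|\le\varepsilon|V_n|$ for every $b$. Integrating in $b$ gives $\nu(X)\le\varepsilon$. Hence $\nu=q$, which is not fim. ∎

## 4. Tournaments and graphs

### 4.1 A general construction

Throughout this subsection, fix either the class of graphs or the class of tournaments, with relation $R$. In both cases, for distinct $u,v$ the truth value of $R(u,v)$ can be chosen freely and determines that of $R(v,u)$. For $v\notin A$, write
$$\operatorname{tr}(v,A)=\{a\in A:R(v,a)\}.$$

Suppose we are given a graph or tournament on a disjoint union $C=\bigcup_{k\ge1}B_k$ of nonempty finite *blocks*, and families $\mathcal F_k\subseteq\mathcal P(B_k)$, satisfying:

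**(H1)** $\mathcal F_k$ is closed under subsets and contains all subsets of $B_k$ of size at most $k$.

**(H2)** If $c\in B_l$ and $l>k$, then $\operatorname{tr}(c,B_k)\in\mathcal F_k$.

Write $B_{\le k}=B_1\cup\dots\cup B_k$, and name the elements of $C$ by constants. Let $T_0$ consist of the graph or tournament axioms, the quantifier-free diagram of $C$, and the axioms
$$\forall v\,\big(v\notin B_{\le k}\to\operatorname{tr}(v,B_k)\in\mathcal F_k\big)\qquad(k\ge1).$$
By (H2), $C\models T_0$.

Call a subset $S$ of a model of $T_0$ *admissible* if $S\cap B_k\in\mathcal F_k$ for all $k$. If $|S|\le n$, then by (H1) only the indices $k<n$ need to be checked. So for each $n$ the following is a first-order sentence:

**(E$_n$)** If $S\subseteq A$, $|A|\le n$ and $S$ is admissible, then some $v\notin A$ has $\operatorname{tr}(v,A)=S$.

Let $T$ be $T_0$ together with all the sentences (E$_n$).

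**Proposition 4.1.** *The theory $T$ is consistent and complete, eliminates quantifiers, and is pseudofinite and supersimple of SU-rank 1. It satisfies $\operatorname{acl}(A)=A\cup C$. For every admissible $S\subseteq\mathcal U$ there is a unique non-realized global type $p_S(x)$ such that*
$$R(x,a)\in p_S\iff a\in S.$$

*Proof.* We first show that every finite part of $T$ has a finite model, by the usual random argument for extension axioms. Choose $l$ so that this part mentions only constants in $B_{\le l}$ and only axioms (E$_n$) with $n\le l$. Add $N$ new vertices to $B_{\le l}$. For each new vertex and each $k\le l$, choose its trace on $B_k$ uniformly from $\mathcal F_k$. Decide the relation on each pair of new vertices by a fair coin. Make all these choices independently.

The relevant axioms of $T_0$ hold. For a fixed pair $S\subseteq A$ as in (E$_l$), the events $\operatorname{tr}(v,A)=S$, for new vertices $v\notin A$, are independent. Each has probability at least $\gamma=2^{-l}\prod_{k\le l}|\mathcal F_k|^{-1}$. So (E$_l$) fails with probability $O(N^l(1-\gamma)^{N-l})$, which tends to $0$. This proves consistency and pseudofiniteness.

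Next, between two ω-saturated models of $T$, consider the isomorphisms $f:A\cup C\to A'\cup C$ with $A,A'$ finite. The identity on $C$ is one. If $v\notin A\cup C$, then $\operatorname{tr}(v,A_0)$ is admissible for every finite $A_0\subseteq A\cup C$, and so is its image under $f$. By the extension axioms and saturation, $f$ extends to $v$. This back-and-forth system proves completeness and quantifier elimination.

The type $p_S$ exists by the extension axioms and is unique by quantifier elimination. If $v\notin A\cup C$, then $p_{\operatorname{tr}(v,A\cup C)}$ is a non-realized global extension of $\operatorname{tp}(v/A)$. Hence $\operatorname{acl}(A)=A\cup C$.

Finally we apply Lemma 2.1. Let $b_i=(b_{i,1},\dots,b_{i,m})$ form an indiscernible sequence, and let $c\notin\operatorname{acl}(b_0)$ satisfy $\varphi(x,b_0)$. Put
$$S=\operatorname{tr}(c,C)\cup\{b_{i,j}:i<\omega,\ R(c,b_{0,j})\}.$$
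By indiscernibility, $b_{i,j}=b_{i',j'}$ implies $b_{0,j}=b_{0,j'}$, and $b_{i,j}\in C$ implies $b_{i,j}=b_{0,j}$. It follows that $S\cap C=\operatorname{tr}(c,C)$, so $S$ is admissible. It also follows that $b_{i,j}\in S$ if and only if $R(c,b_{0,j})$. By quantifier elimination, $p_S$ contains every $\varphi(x,b_i)$. ∎

The reduct of $T$ to $\{R\}$ is pseudofinite, and is supersimple of SU-rank 1 by Lemma 2.1. In this reduct, if $a\in\operatorname{acl}(A)\setminus A$, then every automorphism $\sigma$ satisfies $\sigma(a)\in\operatorname{acl}(\sigma A)\setminus\sigma A\subseteq C$. So $a$ has a small orbit and belongs to $\operatorname{acl}(\emptyset)$. To prove Theorem B, it therefore suffices to find the required measures in theories of the form $T$.

Put $n_k=k^2+1$, and let $K_k$ be the family of $k$-element subsets of $[n_k]$. This familiar set system has three properties:

**(a)** For any at most $k$ members of $K_k$, some point of $[n_k]$ lies in none of them.

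**(b)** Any at most $k$ points of $[n_k]$ lie in a common member of $K_k$.

**(c)** A uniformly random point of $[n_k]$ lies in a given member of $K_k$ with probability less than $1/k$.

### 4.2 Proof of Theorem B(1)

Let $\Omega_l=[n_1]\times\dots\times[n_l]$, with $\Omega_0$ a singleton. Put
$$B_k=\Omega_{k-1}\times K_k,\qquad L_{k,i}=\{(\sigma,s)\in B_k:i\notin s\}\quad(i\in[n_k]).$$
Let $\mathcal F_k$ consist of all subsets of the sets $L_{k,i}$. Property (a) gives (H1).

Orient each block arbitrarily. For $c=(\sigma,s)\in B_l$ and $k<l$, orient the pairs between $c$ and $B_k$ so that
$$\operatorname{tr}(c,B_k)=L_{k,\sigma(k)}.$$
This defines a tournament on $C$ satisfying (H2). Let $T$ be the resulting theory.

Give $\Omega=\prod_{k\ge1}[n_k]$ the product $\mathbb P$ of the uniform measures. For $\eta\in\Omega$, let $p_\eta$ be the type associated with the admissible set
$$(\mathcal U\setminus C)\ \cup\ \bigcup_kL_{k,\eta(k)}.$$
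Thus $p_\eta$ contains $R(x,b)$ for every $b\notin C$. For $b=(\sigma,s)\in B_k$, it contains $R(x,b)$ exactly when $\eta(k)\notin s$. Define
$$\mu(\varphi(x))=\mathbb P\{\eta:\varphi(x)\in p_\eta\}.$$
By quantifier elimination, the event on the right depends on finitely many coordinates of $\eta$. So $\mu$ is a well-defined measure. It vanishes on finite sets.

**Finite satisfiability.** It suffices to show that every $p_\eta$ is finitely satisfiable in $C$. Each formula of $p_\eta$ follows, for some $l$ and some $b_1,\dots,b_m\notin C$, from the conditions
$$x\notin B_{\le l},\qquad\operatorname{tr}(x,B_h)=L_{h,\eta(h)}\ \ (h\le l),\qquad R(x,b_j)\ \ (j\le m).$$
Choose $k>\max(l,m)$. For each $j$, the axioms of $T_0$ give $i_j$ with $\operatorname{tr}(b_j,B_k)\subseteq L_{k,i_j}$. By (b), choose $s\in K_k$ containing all the $i_j$, and let
$$a=\big((\eta(1),\dots,\eta(k-1)),\,s\big)\in B_k.$$
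Then $a$ has the required traces on $B_1,\dots,B_l$. Also $a\notin L_{k,i_j}$, so $\neg R(b_j,a)$. Since $R$ is a tournament and $a\ne b_j$, we get $R(a,b_j)$. Thus $a$ satisfies all the conditions.

**Definability.** Fix $\varphi(x,y)$. Write it as a Boolean combination of formulas not involving $x$ and formulas $x=t_j$ and $R(x,t_j)$ for $j\le m$, where each $t_j$ is a constant or a variable from $y$. For $\tau\in\Omega_l$, obtain $\varphi_\tau(y)$ by replacing each $x=t_j$ by "false" and each $R(x,t_j)$ by
$$t_j\notin\bigcup_{k\le l}\big(B_k\setminus L_{k,\tau(k)}\big).$$

Fix a tuple $b$. The statements $\varphi(x,b)\in p_\eta$ and $\varphi_{\eta|l}(b)$ can differ only if some $t_j(b)$ is an element $(\sigma,s)$ of a block $B_k$ with $k>l$ and $\eta(k)\in s$. By (c), this event has probability at most $m/l$. Hence, for every $b$,
$$\left|\mu(\varphi(x,b))-\frac{|\{\tau\in\Omega_l:\mathcal U\models\varphi_\tau(b)\}|}{|\Omega_l|}\right|\le\frac ml.$$
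So $b\mapsto\mu(\varphi(x,b))$ is a uniform limit of continuous functions of $\operatorname{tp}(b)$. Therefore $\mu$ is definable, and hence dfs.

**The two products.** By (c), $\mu(R(x,b))\ge1-1/l$ for every $b\notin B_{\le l}$. Since $\mu(B_{\le l})=0$, it follows that $(\mu_x\otimes\mu_y)(R(x,y))\ge1-1/l$ for every $l$. Thus
$$(\mu_x\otimes\mu_y)(R(x,y))=1.$$
Exchanging the names of the variables gives $(\mu_y\otimes\mu_x)(R(y,x))=1$. As $R$ is asymmetric,
$$(\mu_y\otimes\mu_x)(R(x,y))=0.\qquad∎$$

### 4.3 Proof of Theorem B(2)

Use the following blocks.

- Let $B_1=\{d\}$ and $\mathcal F_1=\mathcal P(B_1)$.
- For even $k$, let $|B_k|=k^2$, and let $\mathcal F_k$ consist of the subsets of size at most $k$.
- For odd $k\ge3$, let $B_k=K_k$, and let $\mathcal F_k$ consist of all subsets of the sets $L_{k,i}=\{s\in K_k:i\notin s\}$, for $i\in[n_k]$.

Join $d$ to every vertex of every odd block with $k\ge3$, and put no other edges on $C$. Conditions (H1) and (H2) hold. In the resulting theory, the types $p_\emptyset$ and $p_{\{d\}}$ are definable by quantifier elimination.

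**The type $p_\emptyset$ is fam but not fim.** For even $k$ and any $b\in\mathcal U$, at most $k$ elements of $B_k$ are equal or adjacent to $b$. So if $\varphi$ is quantifier-free with $m$ atomic subformulas, then $\Delta^\varphi_{p_\emptyset}(B_k)\le m/k$. Hence $p_\emptyset$ is fam.

A Morley sequence in $p_\emptyset$ over any model is disjoint from $C$, so its terms form an admissible set. Some $b$ is therefore adjacent to all of them. Since $\neg R(x,b)\in p_\emptyset$, the type is not generically stable.

**The type $p_{\{d\}}$ is dfs but not fam.** Given $b_1,\dots,b_m\ne d$, choose an odd $k\ge\max(m,3)$ such that no $b_j$ lies in $B_k$. Each $\operatorname{tr}(b_j,B_k)$ is contained in some $L_{k,i_j}$; it is empty if $b_j\in C$. By (b), some $s\in B_k$ contains all the $i_j$. This vertex is adjacent to $d$, and is neither equal nor adjacent to any $b_j$. So $p_{\{d\}}$ is finitely satisfiable in $C$.

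No instance of
$$\psi(x,y):\quad\neg R(x,d)\ \vee\ \big(y\ne d\wedge R(x,y)\big)$$
belongs to $p_{\{d\}}$. Given $a_1,\dots,a_n$, let $A=\{a_1,\dots,a_n,d\}$. For each odd $k\ge3$ choose $i_k\in[n_k]$ uniformly at random, and put
$$S=(A\setminus C)\cup\bigcup_{k\ge3\text{ odd}}(A\cap L_{k,i_k}).$$
This set is admissible, so some $b\notin A$ has $\operatorname{tr}(b,A)=S$. By (c), each $a_j$ adjacent to $d$ belongs to $S$ with probability at least $2/3$. Every other $a_j$ satisfies $\psi(x,b)$ automatically. Some choice therefore gives $\operatorname{Av}(\bar a)(\psi(x,b))\ge2/3$, and the type is not fam. ∎

## 5. Proof of Theorem C

### 5.1 Rank one

Let $T$ be ω-categorical, supersimple of SU-rank 1, and disintegrated. Nonforking independence is algebraic independence. Equality of Lascar strong types of elements over $\emptyset$ is an invariant bounded equivalence relation. By ω-categoricity it is definable, so it has finitely many classes.

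We use the independence theorem for Lascar strong types [KP] in its usual iterated form. Suppose $(A_i)$ is an independent family over $\emptyset$, the tuples $b_i$ all have the same Lascar strong type, and each $b_i$ is independent from $A_i$. Then some $b$ satisfies $b\equiv_{A_i}b_i$ for all $i$.

**Lemma 5.1.** *Let $\mu$ be a dfs measure in one variable. Let $D$ be an infinite Lascar class that is not strongly minimal. For every $\varepsilon>0$ there is a finite set $Z$ with $\mu(D\setminus Z)\le\varepsilon$.*

*Proof.* Let $\mu$ be dfs over $M$. Choose $\varphi(x,b)$ splitting $D$ into two infinite sets. Each of them has an element outside $\operatorname{acl}(b)$. Applying Lascar strong automorphisms, we obtain for every $a\in D$ tuples $b_a^+$ and $b_a^-$ with
$$\varphi(a,b_a^+)\wedge\neg\varphi(a,b_a^-).$$
Each of these tuples is independent from $a$ and has the same Lascar strong type as $b$.

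Let $k=|\operatorname{acl}(a)|$ for $a\in D$. The function
$$g(c,c')=\mu\big(\varphi(x,c)\wedge\neg\varphi(x,c')\big)$$
is continuous in $\operatorname{tp}(cc'/M)$. By finite satisfiability, it vanishes when $c\equiv_Mc'$. Compactness gives a finite $A\subseteq M$ such that $g(c,c')<\varepsilon/k$ whenever $c\equiv_Ac'$. Put $Z=\operatorname{acl}(A)$, a finite set.

Interalgebraicity is an equivalence relation on $D$ whose classes have size at most $k$. Partition $D(M)\setminus Z$ into sets $I_1,\dots,I_k$, each meeting every class at most once. By exchange and disintegration, $A$ together with the singletons from $I_j$ forms an independent family.

Choose $b_0$ independent from $A$ and with the same Lascar strong type as $b$. Apply the independence theorem to $b_0$ and the $b_a^+$, and again to $b_0$ and the $b_a^-$, for $a\in I_j$. This gives $c_j\equiv_Ab_0\equiv_Ac_j'$ such that $\varphi(x,c_j)\wedge\neg\varphi(x,c_j')$ holds throughout $I_j$.

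These $k$ formulas each have measure less than $\varepsilon/k$, and together they cover $D(M)\setminus Z$. By finite satisfiability they cover $D\setminus Z$ up to a null set. ∎

Now let $\mu$ be a dfs measure in $m$ variables. Its coordinate marginals are dfs. By Lemma 5.1, for every $\varepsilon>0$ there is a set $X$ with $\mu(X^m)>1-\varepsilon$, where $X$ is the union of the strongly minimal Lascar classes and a finite set.

Over any countable set, only countably many types concentrate on $X$. By induction on $m$, the same holds for $X^m$. Hence $X^m$ has ordinal Morley rank.

Subtract from $\mu$ all its atoms at types of ordinal Morley rank, and call the remainder $\nu$. If $\nu\ne0$, then $\nu(X^m)>0$ for some $X$ as above. Choose a definable set $Y$ with $\nu(Y)>0$ of least Morley rank, and then of least degree. It has degree 1, and its definable subsets of smaller rank are $\nu$-null. Its unique type of maximal rank is then an atom of $\nu$, a contradiction.

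Thus $\mu=\sum_ir_ip_i$ is a countable convex combination of types of ordinal Morley rank. Such types are stable, and hence generically stable (see [CG, Section 3]). Choose $M$ over which all the $p_i$ are generically stable.

It remains to check that $\mu$ is fim. Fix $\varphi$. Let $N_i$ bound the number of terms of a Morley sequence in $p_i$ over $M$ that disagree with $p_i$ on an instance of $\varphi$. The measure $\mu^{(n)}$ is the average of the types $p_{i_1}\otimes\dots\otimes p_{i_n}$, where the indices are independent with law $(r_i)$. Let $\hat r_i$ be the frequency of $i$ among these indices. In a realization $\bar a$ of this product type over $M$, the coordinates with index $i$ form a Morley sequence in $p_i$, taken in the appropriate order. Therefore
$$\Delta^\varphi_\mu(\bar a)\le\sum_i|\hat r_i-r_i|+\sum_i\min(\hat r_i,N_i/n).$$
The expectation of the right side is at most
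$$\sum_i\min(2r_i,n^{-1/2})+\sum_i\min(r_i,N_i/n),$$
which tends to $0$ by dominated convergence. So $\mu$ is fim.

### 5.2 A counterexample in rank two

Let $(I,J,Y;H)$ be the generic tripartite 3-uniform hypergraph, which is supersimple of SU-rank 1. Put $X=I\times J$. Consider the structure on $X\sqcup Y$ with predicates for $X$ and $Y$, and the relations
$$E((i,j),(i',j'))\iff i=i',$$
$$Q(x,x',y)\iff E(x,x')\wedge Y(y)\wedge\big(H(x,y)\leftrightarrow H(x',y)\big).$$

Its finite substructures are those in which $E$ is an equivalence relation on $X$ and each $y\in Y$ partitions each $E$-class into at most two parts. By genericity of $H$, every one-point extension within this class has infinitely many realizations: use a new element of $Y$, a new element of $J$, or a new element of $I$, as appropriate. So the structure is homogeneous, ω-categorical and eliminates quantifiers, and $\operatorname{acl}(A)=A$.

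It is interpreted on tuples of length at most two in a structure of SU-rank 1, so it is supersimple of SU-rank at most 2. The rank is exactly 2 because $E$ has infinitely many infinite classes.

By quantifier elimination, the conditions
$$x\ne x',\qquad E(x,x'),\qquad\neg E(x,a)\ \ (a\in X(\mathcal U)),\qquad Q(x,x',b)\ \ (b\in Y(\mathcal U))$$
determine a complete definable type $r(x,x')$. It is finitely satisfiable in every model. Indeed, choose an $E$-class of the model that is unrelated to the given parameters. Finitely many elements of $Y(\mathcal U)$ cut this infinite class into finitely many pieces, and any two distinct points in one piece will do.

No instance of
$$\psi(x,x';y):\quad x=x'\ \vee\ \neg E(x,x')\ \vee\ \big(Y(y)\wedge\neg Q(x,x',y)\big)$$
belongs to $r$. We use the random cut argument of [CG, Theorem 5.13]. Given finitely many pairs, colour the elements of $X$ occurring in them independently with two equally likely colours. Some $b\in Y(\mathcal U)$ induces the resulting partitions of the $E$-classes on these elements. Each pair satisfies $\psi(x,x';b)$ with probability at least $1/2$, so for some $b$ at least half the pairs do. Hence $r$ is dfs but not fam. ∎

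## 6. A remark on stationarity

Following [CG], a global type $p$ is *stationary over $M$* if, for every small $A\supseteq M$, it is the unique global nonforking extension of $p|_A$. In NIP theories this characterizes generic stability (see [HP, Proposition 3.2]). The usual argument with limits of Morley sequences needs no hypothesis on the theory.

**Proposition 6.1.** *In any complete theory, $p$ is stationary over $M$ if and only if it is generically stable over $M$.*

*Proof.* Generically stable types are stationary by [PT, Proposition 1]. Conversely, suppose $p$ is stationary over $M$. Then it is $M$-invariant. Let $(a_i)_{i<\omega}$ be a Morley sequence in $p$ over $M$, and put $A=M\cup\{a_i:i<\omega\}$.

Let $q$ be any cluster point of the sequence $\operatorname{tp}(a_i/\mathcal U)$. Each formula in $p|_A$ holds of all but finitely many $a_i$, so $q$ extends $p|_A$. Also $q$ is finitely satisfiable in $A$, so it does not fork over $A$. Hence $q=p$. By compactness, the sequence converges to $p$. ∎

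In NTP₂ theories, generically stable types are generically simple [CG, Theorem 3.10 and Remark 3.11]. So stationary types in NTP₂ theories are generically simple, which answers [CG, Question 3.12].
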